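\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{Short Proofs for Jones' Subgroup of R. Thompson's Group $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones' subgroup $\vec{T}$ is the stabilizer of a vector in one of his unitary representations of the Thompson group $T$. Nikkel and Ren described $\vec{T}$ by the parity of binary digit sums and by generators and relations, and proved that it is its own commensurator, so that $\ell^2(T/\vec{T})$ is irreducible. We give short proofs of these results, using nothing about $T$ except that its elements are represented by pairs of trees. The generators come from a descent on denominators, and the commensurator comes from the fact that a step function has finitely many jumps.
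\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be the set of dyadic rationals in $[0,1)$, viewed as points of the circle $\mathbb{R}/\Z$. The Thompson group $T$ consists of the orientation preserving piecewise linear homeomorphisms of the circle that preserve $D$, have finitely many breakpoints, all in $D$, and have integer powers of $2$ as slopes \cite{cfp96}. The stabilizer of $0$ in $T$ is the Thompson group $F$.

While trying to build conformal field theories from subfactors, Jones \cite{j14} obtained unitary representations of $F$ and $T$ from planar algebras. For one choice of planar algebra, the stabilizers of the vacuum vector are the subgroups $\vec{F}$ and $\vec{T}$ of elements with bipartite Thompson graph. These subgroups produce oriented links; see \cite{a22} for a survey and \cite{clm26} for a recent extension to virtual links.

Golan and Sapir \cite{gs17} proved that $\vec{F}$ is generated by $x_0x_1$, $x_1x_2$ and $x_2x_3$, that it is isomorphic to the ternary Thompson group $F_3$, and that it equals its commensurator in $F$. Ren \cite{r18} gave another proof of the isomorphism. Nikkel and Ren \cite{nr18} then treated $\vec{T}$, building on \cite{gs17} and on the normal forms and relations of \cite{cfp96}. Theirs are the only proofs for $\vec{T}$ that we know of.

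In this paper we reprove the main results of Nikkel and Ren. An element of $T$ lies in $\vec{T}$ exactly when it preserves the parity of all binary digit sums or switches all of them (Theorem \ref{thm:parity}). The group $\vec{T}$ is generated by $x_0x_1$, $x_1x_2$, $x_2x_3$ and the half turn of the circle (Theorem \ref{thm:generators}). It equals its commensurator in $T$ (Corollary \ref{cor:commensurator}), and $\ell^2(T/\vec{T})$ is irreducible (Theorem \ref{thm:irreducible}). We also recover their infinite and finite presentations (Theorem \ref{thm:presentation} and Corollary \ref{cor:finite}). No result of \cite{gs17} or \cite{nr18} is assumed. The further results of \cite{nr18}, on quotients, the Stallings 2-core and the comparison with $T_3$, are not discussed here.

There are three simplifications. First, the change of parity caused by $f\in T$ is a step function $\delta_f$ on $[0,1)$, which is constant exactly when $f\in\vec{T}$. If $f$ commensurates $\vec{T}$, then a power of $x_0x_1$ sends each jump of $\delta_f$ to a jump further to the right, so there are no jumps. The choice of $x_0x_1$ as test element is taken from \cite{gs17,nr18}, but we need neither the analysis near $0$ nor the case distinction of \cite{nr18}. Second, the generation theorem amounts to transitivity on $D$. This holds because, on one half of the circle, $x_0x_1$ or its inverse lowers denominators. Third, the relations of $\vec{T}$ say that a rotation permutes a list of cosets. This observation replaces the rewriting formulas and the study of proper quotients in the original proof of the presentation.

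Section \ref{sec:prelim} fixes notation. Section \ref{sec:vecT} defines $\vec{T}$ and treats in turn dyadic parity, the generators, the commensurator and the presentations. The commensurator and irreducibility depend only on Theorem \ref{thm:parity}.

As in \cite{nr18}, products are read from left to right, so $(fh)(t)=h(f(t))$. Statement numbers for \cite{nr18} refer to its arXiv version.

\section{Preliminaries on \texorpdfstring{$T$}{T}}\label{sec:prelim}

\subsection{Binary words and pairs of trees}

For a finite binary word $u$, let $.u\in D$ be the number with binary digits $u$, and let $[u]$ be the interval $[.u,\,.u+2^{-|u|})$. A \emph{tree} is a finite rooted tree in which each vertex is either a leaf or an inner vertex with a left and a right child. We name vertices by words: the root is the empty word, and the children of $w$ are $w0$ and $w1$. The intervals of the leaves partition $[0,1)$. For $n\geq0$, let $S_n$ be the tree with the $n+2$ leaves
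\[0,\ 10,\ \ldots,\ 1^n0,\ 1^{n+1}.\]

We say that $f\in T$ \emph{carries} a tree $R$ to a tree $S$ if it maps the interval of each leaf $u$ of $R$ linearly onto the interval of a leaf $v$ of $S$. We then call $u\to v$ a \emph{branch} of $f$, and we have $f(.uw)=.vw$ for all words $w$. Every element of $T$ has such a pair of trees, and it has a smallest one, called \emph{reduced} \cite{cfp96}. The element is determined by the pair and the image of the first leaf.

A branch $u\to v$ may be replaced by the two branches $u0\to v0$ and $u1\to v1$. This is called \emph{adding a dipole}. It shows that $f$ carries every tree containing $R$ to some tree.

\subsection{The elements \texorpdfstring{$g_k$ and $f_{\frac12}$}{g(k) and f(1/2)}}

Let $f_{\frac12}$ be the half turn $t\mapsto t+\frac12$, which changes the first binary digit. The element $x_0\in F$ has branches $00\to0$, $01\to10$, $1\to11$. The element $x_n$ acts as $x_0$ on the digits following the prefix $1^n$, and is the identity outside $[1^n]$. Put $g_k=x_{k-1}x_k$ for $k\geq1$. Composing, we find that $g_1$ has the branches
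\begin{equation}\label{eq:g}
00\to0,\qquad 010\to10,\qquad 011\to110,\qquad 1\to111,
\end{equation}
shown in Figure \ref{fig:g}. In other words,
\begin{equation}\label{eq:gformula}
g_1(t)=\begin{cases}
2t & t\in[0,\frac38),\\
t+\frac38 & t\in[\frac38,\frac12),\\
\frac14t+\frac34 & t\in[\frac12,1).
\end{cases}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[level distance=7mm,sibling distance=14mm,baseline=-11mm]
\coordinate (r)
  child { child {node {$00$}}
          child { child {node {$010$}} child {node {$011$}} } }
  child {node {$1$}};
\end{tikzpicture}
\qquad$\longrightarrow$\qquad
\begin{tikzpicture}[level distance=7mm,sibling distance=14mm,baseline=-11mm]
\coordinate (s)
  child {node {$0$}}
  child { child {node {$10$}}
          child { child {node {$110$}} child {node {$111$}} } };
\end{tikzpicture}
\caption{The pair of trees for $g_1=x_0x_1$. Leaves are matched in order.}\label{fig:g}
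\end{figure}

The element $g_k$ acts as $g_1$ on the digits following the prefix $1^{k-1}$, and is the identity outside $[1^{k-1}]$. In particular it replaces the prefix $1^k$ by $1^{k+2}$, and therefore
\begin{equation}\label{R1}
g_k^{-1}g_ng_k=g_{n+2}\qquad(1\leq k<n).
\end{equation}

\section{Jones' subgroup \texorpdfstring{$\vec{T}$}{of T} and its description}\label{sec:vecT}

\subsection{Thompson graphs}

Draw a tree $R$ above a horizontal line, with its leaves on the line. Jones' \emph{Thompson graph} $\Gamma(R)$ has a vertex on the line just to the left of each leaf. For each left edge of $R$ it has an edge above the line crossing that edge of $R$ and no other \cite{j14}. Give the vertex to the left of the leaf $u$ the name $.u$. The regions on the two sides of the left edge from $w$ to $w0$ reach the line just before the first leaf under $w0$ and just before the first leaf under $w1$. So the edges of $\Gamma(R)$ are
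\begin{equation}\label{eq:edges}
\{.w,\ .w1\},\qquad w\text{ an inner vertex of }R.
\end{equation}

Let $f\in T$ have reduced pair of trees $(R,S)$. The Thompson graph of $f$ is formed from $\Gamma(R)$ and $\Gamma(S)$ by gluing $.u$ to $.v$ for each branch $u\to v$. By definition, $\vec{T}$ is the set of elements of $T$ whose Thompson graph is bipartite, and $\vec{F}=\vec{T}\cap F$.

\subsection{Dyadic parity as a step function}

For $t\in D$, let $\eps(t)$ be $1$ or $-1$ according as the sum of the binary digits of $t$ is even or odd. We call $\eps(t)$ the \emph{parity} of $t$. For $f\in T$ put
\[\delta_f(t)=\eps(t)\,\eps(f(t)).\]
If $u\to v$ is a branch of $f$, then $\delta_f(.uw)=\eps(.uw)\eps(.vw)=\eps(.u)\eps(.v)$ does not depend on $w$. We give $\delta_f$ this value on all of $[u]$. Thus $\delta_f$ is a right continuous step function on $[0,1)$ with finitely many jumps.

The next theorem is Theorem 3 of \cite{nr18} together with its converse. For $\vec{F}$ it goes back to \cite{j14,gs17}, and the comparison of the two colorings also underlies the description of $\vec{F}$ by sign sequences in \cite{acj18}.

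\begin{thm}\label{thm:parity}
An element $f\in T$ lies in $\vec{T}$ if and only if $\delta_f$ is constant, that is, if and only if $f$ preserves the parity of every point of $D$ or switches the parity of every point of $D$.
\end{thm}
\begin{proof}
For any tree $R$, the function $\eps$ is a proper $2$-coloring of $\Gamma(R)$ by \eqref{eq:edges}. This graph is connected, since each nonzero vertex has the form $.w1$ with $w$ inner, and is joined to the smaller vertex $.w$. Hence its only proper $2$-colorings are $\pm\eps$. The Thompson graph of $f$ is therefore bipartite exactly when the colorings $\eps$ of its two halves agree up to one overall sign. This says that $\eps(.u)\eps(.v)$ is the same for all branches $u\to v$.
\end{proof}

In particular $\vec{T}$ is a group. It contains $f_{\frac12}$, which switches parity, and every $g_k$, which preserves parity by \eqref{eq:g}.

\subsection{Generators for \texorpdfstring{$\vec{T}$}{Jones' subgroup of T}}

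\begin{thm}[{\cite[Theorem 1]{nr18}}]\label{thm:generators}
$\vec{T}=\gen{\vec{F},f_{\frac12}}=\gen{x_0x_1,\,x_1x_2,\,x_2x_3,\,f_{\frac12}}$.
\end{thm}

The second equality comes from the following result of Golan and Sapir \cite[Theorem 1]{gs17}, which \cite{nr18} quotes. We include a proof for completeness. It combines the alternating trees of \cite[Lemma 2]{nr18} with the usual argument that the $x_n$ generate $F$ \cite{cfp96}.

\begin{lem}\label{lem:vecF}
$\vec{F}=\gen{g_1,g_2,g_3}$.
\end{lem}
\begin{proof}
Call a word $w$ \emph{mixed} if the endpoints of $[w]$, as points of the circle, have opposite parity. Call a tree \emph{alternating} if all its leaves are mixed. The midpoint $.w1$ of $[w]$ has parity opposite to $.w$, so if $w$ is not mixed, then both its children are. Let $f\in\vec{F}$. By Theorem \ref{thm:parity}, the two words in a branch of $f$ are both mixed or both not. Adding a dipole at each branch of the second kind, we obtain alternating trees $R$ and $S$ for $f$, with $n+2$ leaves, say.

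If $R\neq S_n$, then some $w=1^{k-1}0$ is an inner vertex of $R$. The endpoints $.1^{k-1}01$ and $.1^k$ of $[w1]$ both have digit sum $k$, so $w1$ is inner as well. Thus $R$ contains $w0$, $w10$ and $w11$, and by \eqref{eq:g} the element $g_k$ carries $R$ to a tree. This tree is again alternating with $n+2$ leaves, and its last leaf is two levels deeper. That depth cannot exceed $n+1$, so by repeating the step we get a product $p$ of the $g_k$ that carries $R$ to $S_n$.

Let $q$ be such a product for $S$. Then $p^{-1}fq$ carries $S_n$ to itself and fixes $0$, so $f=pq^{-1}$. Finally, all $g_k$ lie in $\gen{g_1,g_2,g_3}$ by \eqref{R1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
Since $\vec{F}$ is the stabilizer of $0$ in $\vec{T}$, it is enough to show that $\gen{g_1,f_{\frac12}}$ is transitive on $D$. Suppose that some orbit misses $0$, and let $t$ be a point of that orbit with the smallest denominator. Adding $\frac12$ does not increase the denominator of $t$, so we may assume that $t$ lies in the half circle $[\frac78,1)\cup[0,\frac38)$. By \eqref{eq:gformula}, either $g_1^{-1}(t)=4t-3$ or $g_1(t)=2t$. This is a point of the orbit with a smaller denominator, a contradiction.
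\end{proof}

\subsection{\texorpdfstring{$\vec{T}$}{Jones' subgroup of T} is its own commensurator}

The commensurator of $\vec{T}$ in $T$ consists of those $f\in T$ for which $\vec{T}\cap f\vec{T}f^{-1}$ has finite index in $\vec{T}$ and in $f\vec{T}f^{-1}$. It contains $\vec{T}$.

\begin{lem}\label{lem:jumps}
Let $f\in T$ and $n\geq1$. If $f^{-1}g_1^nf\in\vec{T}$, then $f\in\vec{T}$.
\end{lem}
\begin{proof}
Put $g=g_1^n$ and $h=f^{-1}gf$, so that $f(g(t))=h(f(t))$. The element $g$ preserves parity, and $\delta_h$ is a constant sign by Theorem \ref{thm:parity}. Hence for $t\in D$,
\[\delta_f(g(t))=\eps(g(t))\,\eps(h(f(t)))=\delta_h\cdot\delta_f(t).\]
By right continuity, the outer terms agree on all of $[0,1)$. So $g$ sends each jump of $\delta_f$ in $(0,1)$ to a jump. But $g(t)>t$ on $(0,1)$ by \eqref{eq:gformula}, so there can be no last jump. Thus $\delta_f$ is constant and $f\in\vec{T}$.
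\end{proof}

\begin{cor}[{\cite[Corollary 5]{nr18}}]\label{cor:commensurator}
$\vec{T}$ equals its commensurator in $T$.
\end{cor}
\begin{proof}
If $f\notin\vec{T}$, then by Lemma \ref{lem:jumps} the infinite subgroup $\gen{g_1}$ of $\vec{T}$ meets $f\vec{T}f^{-1}$ trivially. So $\vec{T}\cap f\vec{T}f^{-1}$ has infinite index in $\vec{T}$.
\end{proof}

Irreducibility now follows from Mackey's criterion \cite{m51}. In our case its proof takes only a few lines.

\begin{thm}[{\cite[Theorem 6]{nr18}}]\label{thm:irreducible}
The group $T$ acts irreducibly on $\ell^2(T/\vec{T})$.
\end{thm}
\begin{proof}
Let $\xi$ be the basis vector of the coset $\vec{T}$. By Lemma \ref{lem:jumps}, every other coset has an infinite orbit under $\gen{g_1}$, so the vectors fixed by $g_1$ are the multiples of $\xi$. The orthogonal projection $E$ onto a closed invariant subspace commutes with $T$, so $E\xi=\lambda\xi$ for a scalar $\lambda$. Then $E$ acts as $\lambda$ on all translates of $\xi$, and these form an orthonormal basis. Hence $E$ is $0$ or the identity.
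\end{proof}

\subsection{Presentations of \texorpdfstring{$\vec{T}$}{Jones' subgroup of T}}

Let $c_n\in T$ carry $S_n$ to itself, moving each leaf to the next one cyclically. Thus $c_0=f_{\frac12}$.

\begin{thm}[{\cite[Theorem 11]{nr18}}]\label{thm:presentation}
The group $\vec{T}$ has the presentation with generators $g_k$ $(k\geq1)$ and $c_{2n}$ $(n\geq0)$, and with relations \eqref{R1} and
\begin{align}
c_{2n}^{2n+2}&=1,\label{R2}\\
c_{2n}&=g_{2n+1}c_{2n+2},\label{R3}\\
c_{2n}g_k&=g_{k-1}c_{2n+2}\qquad(2\leq k\leq 2n+1),\label{R4}\\
c_{2n}g_1&=c_{2n+2}^3.\label{R5}
\end{align}
\end{thm}

We need two lemmas. The first is the standard fact behind the presentation of $F_3$; see \cite{b87,gs97}.

\begin{lem}\label{lem:K}
Let $K$ be a group generated by elements $g_1,g_2,\ldots$ satisfying \eqref{R1}, and let $P$ be the monoid they generate. Then $K=PP^{-1}$. Any homomorphism $\phi\colon K\to T$ that sends each $g_k$ to the element with the same name is injective.
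\end{lem}
\begin{proof}
For $k<n$ we have $g_k^{-1}g_n=g_{n+2}g_k^{-1}$ and $g_n^{-1}g_k=g_kg_{n+2}^{-1}$. With free cancellation, these rules move all inverse letters of a word to its right end. So $K=PP^{-1}$.

It remains to show that positive words $p,q$ with $\phi(p)=\phi(q)$ are equal in $K$. Let $k$ be the least index occurring in either word. The images of all their letters fix the point $.1^{k-1}$. The slope just to the right of this point is $2$ for $g_k$ and $1$ for the other letters. So $g_k$ occurs equally often in $p$ and $q$. Move its first occurrence to the front of each word using $g_ng_k=g_kg_{n+2}$, cancel it, and finish by induction on length.
\end{proof}

Let $G$ be the group defined by the presentation in Theorem \ref{thm:presentation}. Inside $G$, put $K=\gen{g_1,g_2,\ldots}$ and $C_n=\gen{c_{2n}}$. The second lemma is a weak version of the normal forms in \cite[Theorem 5.7]{cfp96} and \cite[Lemma 13]{nr18}.

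\begin{lem}\label{lem:cosets}
$G=\bigcup_n KC_nK$.
\end{lem}
\begin{proof}
By \eqref{R3}--\eqref{R5}, left multiplication by $c_{2n}$ moves each of the cosets
\[C_{n+1},\quad g_{2n+1}C_{n+1},\quad\ldots,\quad g_2C_{n+1},\quad g_1C_{n+1}\]
to the next one cyclically. Hence $KC_{n+1}$ contains $C_n$, and it contains $C_ng_k$ for $k\leq2n+1$. So the sets $KC_n$ increase with $n$, and their union $U$ satisfies $UP\subseteq U$. Put $W=\bigcup_nKC_nK=UU^{-1}$. By Lemma \ref{lem:K},
\[C_nKC_m=(C_nP)(C_mP)^{-1}\subseteq UU^{-1}=W,\]
so $WW\subseteq KWK=W$. Since $W=W^{-1}$ and $W$ contains the generators, $W=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:presentation}]
We first check the relations in $T$. We have seen \eqref{R1}, and \eqref{R2} is clear. Let $R_k$ be the tree $S_{2n}$ with its $k$th leaf $w$ subdivided into $w0,w10,w11$; such three-leaf subdivisions were used for $\vec{F}$ in \cite{r18}. Then $R_{2n+2}=S_{2n+2}$, and $g_k$ carries $R_k$ to $S_{2n+2}$ for $k\leq2n+1$. For $2\leq k\leq2n+2$, the element $c_{2n}$ carries $R_{k-1}$ to $R_k$ and sends the first leaf to the second. This gives \eqref{R3} and \eqref{R4}. It also carries $R_{2n+2}$ to $R_1$ and sends the first leaf to the fourth, which gives \eqref{R5}.

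So there is a homomorphism $\phi\colon G\to T$ preserving the names of the generators. Its image is $\vec{T}$ by \eqref{R3} and Theorem \ref{thm:generators}. By Lemma \ref{lem:cosets}, an element of its kernel has the form $ac_{2n}^mb$ with $a,b\in K$. As $\phi(a)$ and $\phi(b)$ fix $0$, so does $\phi(c_{2n})^m$, and therefore $2n+2$ divides $m$. By \eqref{R2} the element lies in $K$, and by Lemma \ref{lem:K} it is trivial.
\end{proof}

\begin{cor}[{\cite[Corollary 15]{nr18}}]\label{cor:finite}
Use the abbreviations $g_{n+2}=g_1^{-1}g_ng_1$ for $n\geq2$ and $c_{2n+2}=g_{2n+1}^{-1}c_{2n}$ for $n\geq0$.\footnote{This corrects the indices in the recursion for $g_n$ printed in the arXiv version of \cite{nr18}.} Then $\vec{T}$ is presented on the generators $g_1,g_2,g_3,c_0$ by the twelve relations
\begin{gather*}
g_k^{-1}g_ng_k=g_{n+2}\qquad(k=2,3;\ \ k<n\leq k+3),\\
c_2g_2=g_1c_4,\qquad c_2g_3=g_2c_4,\qquad c_4g_4=g_3c_6,\\
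c_0g_1=c_2^3,\qquad c_2g_1=c_4^3,\qquad c_0^2=1.
\end{gather*}
\end{cor}
\begin{proof}
These relations and abbreviations are among those of Theorem \ref{thm:presentation}, so the group they define maps onto $\vec{T}$. We derive the remaining relations in this group.

Relation \eqref{R3} and the case $k=1$ of \eqref{R1} hold by definition. Conjugating the first row by powers of $g_1$ gives \eqref{R1} for $k\geq2$ and $n-k\leq3$. For $n-k\geq4$, induction on $n-k$ gives $g_n=g_{k+1}^{-1}g_{n-2}g_{k+1}$ and then $g_k^{-1}g_ng_k=g_{k+3}^{-1}g_ng_{k+3}=g_{n+2}$.

By Lemma \ref{lem:K}, the subgroup $K$ generated by the $g_k$ now maps injectively to $\vec{T}$. So an instance of \eqref{R4} holds if and only if its relator $c_{2n}g_kc_{2n+2}^{-1}g_{k-1}^{-1}$ lies in $K$. As every $c_{2n}$ lies in $Kc_0$, this is equivalent to $c_0g_kc_0^{-1}\in K$. The second row gives this for $k=2,3,4$, and it follows for all $k\geq2$ because $g_k\in\gen{g_2,g_3,g_4}$.

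Finally, as in \cite{nr18}, relations \eqref{R5} and \eqref{R2} follow from the third row by induction on $n$, using
\begin{gather*}
g_1c_{2n}g_1=c_{2n-2}g_2g_1=c_{2n-2}g_1g_4=c_{2n}^3g_4=g_1c_{2n+2}^3\qquad(n\geq2),\\
c_{2n}^{2n+2}=c_{2n}^{2n+1}g_{2n+1}c_{2n+2}=c_{2n}g_1c_{2n+2}^{2n+1}=c_{2n+2}^{2n+4}\qquad(n\geq0).\qedhere
\end{gather*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{a22} Valeriano Aiello, An introduction to Thompson knot theory and to Jones subgroups. \url{https://arxiv.org/abs/2211.15461}.

\bibitem{acj18} Valeriano Aiello, Roberto Conti, Vaughan Jones, The Homflypt polynomial and the oriented Thompson group. \emph{Quantum Topol.} 9 (2018), 461--472.

\bibitem{b87} Kenneth S. Brown, Finiteness properties of groups. \emph{J. Pure Appl. Algebra} 44 (1987), 45--75.

\bibitem{cfp96} J. W. Cannon, W. J. Floyd, W. R. Parry, Introductory notes on Richard Thompson's groups. \emph{Enseign. Math. (2)} 42 (1996), 215--256.

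\bibitem{clm26} Micah Chrisman, Louisa Liles, Melody Molander, Thompson's group $V$ and virtual link theory. \url{https://arxiv.org/abs/2607.28406}.

\bibitem{gs17} Gili Golan, Mark Sapir, On Jones' subgroup of R. Thompson group $F$. \emph{J. Algebra} 470 (2017), 122--159.

\bibitem{gs97} Victor Guba, Mark Sapir, Diagram groups. \emph{Mem. Amer. Math. Soc.} 130 (1997), no. 620.

\bibitem{j14} Vaughan Jones, Some unitary representations of Thompson's groups $F$ and $T$. \emph{J. Comb. Algebra} 1 (2017), 1--44.

\bibitem{m51} George W. Mackey, On induced representations of groups. \emph{Amer. J. Math.} 73 (1951), 576--592.

\bibitem{nr18} Jordan Nikkel, Yunxiang Ren, On Jones' subgroup of R. Thompson's group $T$. \emph{Internat. J. Algebra Comput.} 28 (2018), 877--903. \url{https://arxiv.org/abs/1710.06972}.

\bibitem{r18} Yunxiang Ren, From skein theory to presentations for Thompson group. \emph{J. Algebra} 498 (2018), 178--196.

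\end{thebibliography}
\end{document}
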